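\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Gibbs}{Gibbs}

\title{Expander Decomposition Beyond Region Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

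\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm for $\phi$-flow-expander
decomposition that deletes an
$O(\phi\log n\sqrt{\log\log n\cdot\log\log\log n})$ fraction of the edges.
The best previous overhead was $O(\log n\log\log n)$, due to Anand, who improved
the $\log n\cdot\exp(O(\sqrt{\log\log n}))$ bound of Bansal, Jambulapati and
Saranurak. Overhead $\Omega(\log n)$ is necessary. In all three results, the
factor beyond $\log n$ comes from a bound on the \emph{fine-grained flow--cut
gap}. We show that the worst-case value of this gap is
$(\log\log n)^{1/2\pm o(1)}$. The lower bound disproves Anand's conjecture that
the gap is constant. Whether overhead $O(\log n)$ can be reached by other means
remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

An expander decomposition deletes a few edges from a graph so that the remaining
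components are well connected. It is a standard first step in clustering
\cite{KVV04} and in fast graph algorithms \cite{ST04}. Routing applications
\cite{Rac02,CKS05} need the components to be well connected in the strong sense
of multicommodity flows. This paper is about how few deletions suffice for that.

\paragraph{Flow-expander decomposition.}
Let $G=(V,E)$ have $n$ vertices and $m$ edges. It is a
\emph{$\phi$-flow-expander} if one can route, with congestion at most $1/\phi$,
any demand in which each vertex takes part in at most its degree. A
\emph{$\phi$-flow-expander decomposition} is a set $C\subseteq E$ such that all
components of $G-C$ are $\phi$-flow-expanders. Its \emph{overhead} is
$|C|/(\phi m)$.

\paragraph{Benchmark.}
The hypercube forces overhead $\Omega(\log n)$, even if the components only have
to be cut expanders; see \cite{AALO18} and the discussion in \cite{BJS26}. The
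natural target is therefore $O(\log n)$.

\paragraph{Cut-and-recurse and the fine-grained flow--cut gap.}
Write $\vol(S)$ for the sum of the degrees in $S$, and $\delta(S)$ for the set of
edges leaving $S$. Suppose that in every graph that is not a
$\phi$-flow-expander we can find a set $S$ with $0<\vol(S)\le\vol(V)/2$ and
\begin{equation}\label{eq:gap}
  |\delta(S)|\ \le\ \Gamma\phi\,\vol(S)\log\frac{\vol(V)}{\vol(S)} .
\end{equation}
If we cut along $S$ and recurse on both sides, the logarithms telescope and the
overhead is $O(\Gamma\log n)$. Following Anand \cite{Ana26}, we call the smallest
$\Gamma$ for which such a set always exists the \emph{fine-grained flow--cut gap}.

\paragraph{State of the art.}
The theorem of Leighton and Rao \cite{LR99} gives $\Gamma=O(\log n)$, and so
overhead $O(\log^2n)$. Bansal, Jambulapati and Saranurak \cite{BJS26}, building on
\cite{BKS24}, reduced the overhead to $\log n\cdot\exp(O(\sqrt{\log\log n}))$.
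Their argument implicitly bounds $\Gamma$ by the second factor. Anand
\cite[Theorems~1.4 and~1.5]{Ana26} then used Seymour's region growing
\cite{Sey95} to obtain $\Gamma=O(\log\log n)$ and overhead
$O(\log n\log\log n)$. He removed the $\log\log n$ factor for cutwidth and several
other layout problems, left flow-expander decomposition open, and conjectured
that $\Gamma=O(1)$.

\paragraph{Our results.}
We reduce the factor beyond $\log n$ to roughly its square root.

\begin{theorem}\label{thm:main}
Given a graph $G$ and $\phi>0$, a deterministic polynomial-time algorithm computes
a $\phi$-flow-expander decomposition of $G$ with overhead
\[
  O\bigl(\log n\cdot\sqrt{\log\log n\cdot\log\log\log n}\bigr).
\]
\end{theorem}

To our knowledge this bound is new even as an existence statement.
Theorem~\ref{thm:general} extends it to node-weightings. It follows from a better
bound on the gap.

\begin{theorem}\label{thm:upper}
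Given a connected graph $G$ and $\phi>0$, a deterministic polynomial-time
algorithm either certifies that $G$ is a $\phi$-flow-expander or finds a set $S$
with $0<\vol(S)\le\vol(V)/2$ that satisfies \eqref{eq:gap} with
$\Gamma=O(\sqrt{\log\log n\cdot\log\log\log n})$.
\end{theorem}

The exponent $1/2$ is optimal, so the conjecture of \cite{Ana26} is false.

\begin{theorem}\label{thm:lower}
For infinitely many $n$ there are a connected simple $n$-vertex graph $G$ and a
number $\phi>0$ such that $G$ is not a $\phi$-flow-expander, but every $S$ with
$0<\vol(S)\le\vol(V)/2$ satisfies
\[
  |\delta(S)|\ \ge\ \Omega\Bigl(\frac{\sqrt{\log\log n}}{\log\log\log n}\Bigr)\,
  \phi\,\vol(S)\log\frac{\vol(V)}{\vol(S)} .
\]
\end{theorem}

We do not reach overhead $O(\log n)$. Theorem~\ref{thm:lower} shows that no
improvement of \eqref{eq:gap} can reach it. It is not a lower bound on the overhead
itself.

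\paragraph{Techniques and their sources.}
The recursion through \eqref{eq:gap} is that of \cite{Ana26}. Region growing
passes through $\log\log n$ size scales one at a time and pays for each. We move
through many scales at once. The costs of the scales become the increments of one
bounded martingale, so they add up in $\ell_2$.

Several ingredients are borrowed. The multilevel Gibbs distributions are those of
Asadi and Abbe \cite{AA19,AA20}; the same recursion appears in the theory of spin
glasses \cite{Pan13}. We use chaining of mutual information \cite{AAV18} and the
prior update of the Blahut--Arimoto algorithm \cite{Bla72,Ari72}.
Section~\ref{sec:cover} is a localization argument in the spirit of \cite{CE22}.
It uses the square-root saving that underlies Raz's counterexample to strong
parallel repetition \cite{Raz11} and the foams of \cite{KORW08}.

\section{Preliminaries}\label{sec:prelim}

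Graphs are undirected with unit capacities. We write $\log$ for $\log_2$, and take
iterated logarithms in asymptotic bounds to be at least $1$. Information is
measured in nats.

\paragraph{Node-weightings and demands.}
We use the terminology of \cite{BJS26}. A \emph{node-weighting} is a map
$A:V\to\mathbb Z_{\ge0}$. We put $A(S)=\sum_{v\in S}A(v)$ and $|A|=A(V)$, and
write $A_S$ for the restriction of $A$ to $S$. A demand $D$ on unordered pairs
\emph{respects} $A$ if $\sum_vD(u,v)\le A(u)$ for all $u$. We say that $A$ is
\emph{$\phi$-flow-expanding in $G$} if all such demands can be routed with
congestion at most $1/\phi$. The \emph{product demand} is
$D_A(u,v)=A(u)A(v)/|A|$. It respects $A$.

\begin{fact}[{\cite[Fact~2.1]{BJS26}}]\label{fact:product}
If $D_A$ can be routed with congestion at most $1/(2\phi)$, then $A$ is
$\phi$-flow-expanding.
\end{fact}

For connected $G$, linear programming duality says that the minimum congestion
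$\kappa$ of $D_A$ is
\begin{equation}\label{eq:lp}
  \kappa=\max\Bigl\{\sum_{\{u,v\}}D_A(u,v)\dist_\ell(u,v)\ :\
  \ell\ge0,\ \sum_e\ell_e\le1\Bigr\}.
\end{equation}
Both $\kappa$ and an optimal $\ell$ can be computed in polynomial time.

\paragraph{Entropy.}
For a distribution $\mu$ on $V$ and a function $f\ge0$, let
\[
  \Ent_\mu(f)=\E_\mu[f\ln f]-(\E_\mu f)\ln(\E_\mu f)
  =\inf_{a>0}\E_\mu\bigl[f\ln(f/a)-f+a\bigr].
\]
The last integrand is nonnegative, and it is convex and homogeneous in $(f,a)$.
Hence $\Ent_\mu$ is homogeneous and subadditive, and for $\mu(R)>0$,
\begin{equation}\label{eq:restrict}
  \Ent_{\mu(\cdot\mid R)}(f)\le\Ent_\mu(f)/\mu(R).
\end{equation}

\paragraph{Channels.}
A \emph{channel} $K$ assigns to each $v\in V$ a distribution $K_v$ on a finite set.
Let $X\sim\mu$ and $Y\sim K_X$. For any distribution $\pi$,
\begin{equation}\label{eq:info}
  I(X;Y)=\sum_y\Ent_\mu\bigl(v\mapsto K_v(y)\bigr)\ \le\ \E\KL(K_X\|\pi),
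\end{equation}
with equality when $\pi$ is the law of $Y$. For $\lambda>0$ we have the Gibbs
variational principle
\begin{equation}\label{eq:variational}
  \frac1\lambda\ln\E_\pi e^{\lambda f}
  =\max_P\Bigl\{\E_Pf-\frac1\lambda\KL(P\|\pi)\Bigr\},
\end{equation}
where the maximum is attained at $P\propto\pi e^{\lambda f}$. We also use the chain
rule, data processing and Pinsker's inequality \cite{CT06}. Finally, Hoeffding's
lemma states that $\ln\E e^{\lambda(Z-\E Z)}\le\lambda^2\Delta^2/8$ if $Z$ lies in
an interval of length $\Delta$.

\section{Expander Decomposition Algorithm}

We prove the following general form of Theorem~\ref{thm:main}, which is the case
$A=\deg_G$.

\begin{theorem}\label{thm:general}
Given a graph $G$, a node-weighting $A$ with $|A|\ge1$, and $\phi>0$, a
deterministic polynomial-time algorithm computes $C\subseteq E$ such that
\begin{itemize}
\item $|C|\le O\bigl(\phi|A|\log|A|\sqrt{\log\log|A|\cdot\log\log\log|A|}\bigr)$, and
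\item $A_U$ is $\phi$-flow-expanding in $G[U]$ for every component $U$ of $G-C$.
\end{itemize}
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:description} states the algorithm and Section~\ref{sec:overview}
explains the idea. Section~\ref{sec:validity} proves the basic properties of its
steps, and Section~\ref{sec:correct} proves the guarantee. One subroutine is
deferred to Section~\ref{sec:cover}.

\subsection{Algorithm Description}\label{sec:description}

\paragraph{Parameters.}
The following are computed from the input and kept fixed during the recursion:
\[
  g=\max\{g_0,\ln\ln|A|\},\qquad b=g^6,\qquad
  L=\Bigl\lceil\frac g{\ln b}\Bigr\rceil,\qquad
  \Delta=40\sqrt{g\ln g},\qquad \psi=6\Delta\phi .
\]
Here $g_0$ is a sufficiently large absolute constant. In every recursive call,
\begin{equation}\label{eq:params}
  \Delta\le g,\qquad 2\le L\le\frac g{5\ln g},\qquad b^{L-1}<e^g,\qquad
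  \ln|A|\le e^g\le b^L .
\end{equation}
Call a set $S$ \emph{cheap} if $|\delta(S)|<\psi A(S)\ln(|A|/A(S))$, with the
convention $0\ln\infty=0$. A cheap set has $0<A(S)<|A|$. The outer algorithm cuts
along cheap sets.

\begin{algorithm}[ht]
\caption{$\mathrm{ED}(G,A)$}\label{alg:ed}
\begin{enumerate}[leftmargin=*,rightmargin=1.5em]
\item If $|\supp(A)|\le1$, return $\emptyset$. If $G$ is disconnected, recurse on
its components.
\item Solve \eqref{eq:lp}. If $\kappa\le1/(2\phi)$, return $\emptyset$.
\item Find a cheap set $S$ with Algorithm~\ref{alg:cut}, and return
\[
\delta(S)\cup\mathrm{ED}(G[S],A_S)\cup\mathrm{ED}(G[V\setminus S],A_{V\setminus S}).
\]
\end{enumerate}
\end{algorithm}

From now on $G$ is connected and $\kappa>1/(2\phi)$. Let $\mu=A/|A|$, and let
$X,X'$ be independent samples from $\mu$.

\paragraph{Lengths.}
Let $\ell^*$ be optimal in \eqref{eq:lp}. Put $c=1/(\psi|A|)$ and
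$\ell_e=(\ell^*_e+1/|E|)/(2c)$, and write $\dist$ for $\dist_\ell$. All lengths are
positive, and
\begin{equation}\label{eq:spread}
  c\sum_e\ell_e\le1,\qquad
  \E\dist(X,X')\ \ge\ \frac1{2c}\cdot\frac{2\kappa}{|A|}=\psi\kappa>3\Delta .
\end{equation}
We mostly work with the truncated distance $d=\min\{\dist,\Delta\}$. For every edge
$uv$ and vertex $y$ we have $|d(u,y)-d(v,y)|\le\ell_{uv}$.

\paragraph{Tests.}
To \emph{test} a function $f:V\to\mathbb R_{\ge0}$ is to check whether one of its
level sets $\{f>t\}$ is cheap. If one is, Algorithm~\ref{alg:cut} stops at once and
returns it. Otherwise $f$ \emph{passes}.

\paragraph{Covers.}
For $p>0$, we measure the size of a function $f$ on $V$ by
\[
  [f]_p=\frac1p\ln\E\,e^{p|f(X)|}.
\]
This is nondecreasing in $p$ and at least $\E|f(X)|$. By Cauchy--Schwarz,
$[f+f']_{p/2}\le[f]_p+[f']_p$. The next lemma groups together vertices whose
distance functions are close in this sense. It is proved in
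Section~\ref{sec:cover}.

\begin{lemma}\label{lem:cover}
For $g\le p\le e^g$ there is a polynomial-time procedure $\textsc{Cover}(p)$ that
runs some tests and, if they all pass, returns disjoint \emph{cells}
$B\subseteq\supp(A)$, each with a \emph{profile} $h_B:V\to[0,\Delta]$, such that
\begin{enumerate}
\item \textbf{(Number)} there are at most $\exp(g^5p)$ cells;
\item \textbf{(Covering)} their union has $\mu$-measure at least $1-1/g$;
\item \textbf{(Accuracy)} $[\,d(\cdot,y)-h_B\,]_p\le3/g$ for every cell $B$ and
every $y\in B$.
\end{enumerate}
\end{lemma}

\paragraph{The tree.}
We run $\textsc{Cover}(b^j)$ for $j=1,\dots,L-1$. Let $T$ be the set of vertices
that lie in a cell of every run, so $\mu(T)\ge1-L/g$. We arrange $T$ as the leaves
of a tree of depth $L$. For $y\in T$ and $0\le j<L$, the level-$j$ ancestor $y_j$
of $y$ is the tuple of cells that contain $y$ in the first $j$ runs. Thus $y_0$ is
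the root. We put $y_L=y$. By Lemma~\ref{lem:cover} and \eqref{eq:params},
\begin{equation}\label{eq:nodes}
  \text{level $j$ has at most $\exp(2g^5b^j)$ nodes}\qquad(1\le j\le L).
\end{equation}
For a distribution $P$ on $T$, let $P^j$ be the induced distribution on level $j$,
and let $P(a'\mid a)$ be the probability of a child $a'$ given its parent $a$.

\paragraph{Gibbs channels.}
Let $\pi$ be a distribution on $T$ with full support, and let $\theta>0$. Put
$\lambda_i=\theta/\sum_{j=i}^Lb^{-j}$. For a vertex $v\in V$, define values $F_v$
on the tree from the bottom up. On leaves, $F_v(y)=d(v,y)$. For a node $a$ at level
$i-1$ with children $a'$, set
\begin{equation}\label{eq:gibbs}
  F_v(a)=-\frac1{\lambda_i}\ln\sum_{a'}\pi(a'\mid a)\,e^{-\lambda_iF_v(a')},
  \qquad
  K_v(a'\mid a)=\pi(a'\mid a)\,e^{-\lambda_i(F_v(a')-F_v(a))}.
\end{equation}
These transition probabilities define a distribution $K_v$ on $T$ with full
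support. We call the resulting channel $\Gibbs(\pi,\theta)$.

\begin{algorithm}[ht]
\caption{Finding a cheap set}\label{alg:cut}
\begin{enumerate}[leftmargin=*,rightmargin=1.5em]
\item Run $\textsc{Cover}(b^j)$ for $j=1,\dots,L-1$ and build the tree.
\item Let $K^{(0)}$ be the channel that sends each $v\in T$ to itself and all other
vertices to one fixed leaf. Let $\theta_t=b/2^t$ and $t^*=\lceil3\log b\rceil$.
\item For $t=0,\dots,t^*-1$:
\begin{enumerate}
\item let $\pi$ be the output law of $K^{(t)}$ on input $X$, and let
$K^{(t+1)}=\Gibbs(\pi,\theta_t)$;
\item for each node $a$ of the tree, test the function that maps $v$ to the
probability that a leaf drawn from $K^{(t+1)}_v$ lies below $a$.
\end{enumerate}
\item For each $y\in V$, test $\dist(\cdot,y)$.
\end{enumerate}
\end{algorithm}

We will show that some test must fail, so that Algorithm~\ref{alg:cut} returns a
cheap set.

\subsection{High-level Explanation of the Algorithm}\label{sec:overview}

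This subsection is informal and is not used in the proofs. We assume that there is
no cheap set and try to show that typical distances are small, contradicting
\eqref{eq:spread}. The assumption has the following consequence. If a channel
changes by at most $\theta\ell_e$ in $\ell_1$ across each edge $e$, then it carries
at most $\theta$ nats about $X$.

\paragraph{Warm-up: one temperature.}
Let a vertex $v$ choose a center $y$ with probability proportional to
$\pi(y)e^{-\theta d(v,y)}$. This channel changes at rate at most $\theta$, so
$I(X;Y)\le\theta$. Consider the minimum over all channels of
\[
  \E\,d(X,Y)+I(X;Y)/\theta .
\]
At $\theta=\ln|A|$ the minimum is at most $1$, since we can take $Y=X$. When
$\theta$ is tiny, $Y$ has to be almost independent of $X$, and the minimum is about
the typical distance. Halving $\theta$ raises it by at most $I(X;Y)/\theta\le1$. It
takes about $g=\ln\ln|A|$ halvings to get from one end to the other. So typical
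distances are $O(g)$, which is Anand's bound in a different language.

\paragraph{Many temperatures at once.}
Now let $v$ choose its center by walking down a tree, with inverse temperature
$\lambda_i\approx\theta b^i$ at level $i$. One halving of $\theta$ advances all $L$
levels, so we might expect it to cost $L$. It costs only $\sqrt L$. When $v$ moves
across an edge $e$, its distance to a leaf $y$ changes by some $\xi(y)$ with
$|\xi|\le\ell_e$. The choice at level $i$ responds only to the $i$-th increment of
the martingale obtained by revealing $\xi(Y)$ level by level. These increments are
orthogonal, so their absolute values add up to at most $\sqrt L\,\ell_e$ in
expectation.

\paragraph{Why we need the covers.}
The tree must satisfy two opposing requirements. Level $j$ must have few nodes, so
that the channel $Y=X$ has low cost when $\theta$ is large. The leaves below a node
must also have similar distance functions. Otherwise a channel could get close to
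$X$ using only the low levels of the tree, where information is inexpensive.
Lemma~\ref{lem:cover} meets both requirements up to a factor $\mathrm{poly}(g)$.
We therefore take $b=\mathrm{poly}(g)$ and perform $O(\log g)$ halvings. With
$L\approx g/\log g$ levels, the total cost is
$O(\sqrt L\log g)=O(\sqrt{g\log g})$.

\subsection{Validity of the Algorithm}\label{sec:validity}

The tree has at most $nL+1$ nodes and a test examines at most $n$ sets, so both
algorithms take polynomially many arithmetic steps. Numerical precision is
discussed in Appendix~\ref{app:precision}.

We first record what a passed test gives. Let
$\partial f=c\sum_{uv\in E}|f(u)-f(v)|$.

\begin{lemma}\label{lem:test}
If $f$ passes, then $\Ent_\mu(f)\le\partial f$.
\end{lemma}

\begin{proof}
A set $S$ is not cheap exactly when
$\partial\one_S\ge\mu(S)\ln(1/\mu(S))=\Ent_\mu(\one_S)$. Write
$f=\int_0^\infty\one_{\{f>t\}}\,dt$. Since $\Ent_\mu$ is homogeneous and
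subadditive,
\[
  \Ent_\mu(f)\le\int_0^\infty\Ent_\mu(\one_{\{f>t\}})\,dt
  \le\int_0^\infty\partial\one_{\{f>t\}}\,dt=\partial f.\qedhere
\]
\end{proof}

For a channel $K$ with outputs in $T$, let $Y\sim K_X$ and define
\[
  \err(K)=\E\,d(X,Y),\qquad J(K)=\sum_{j=1}^Lb^{-j}I(X;Y_j).
\]
The update in Step~3(a) does not increase $\err+J/\theta$. This is the
variational property of multilevel Gibbs distributions \cite{AA19,AA20}, and we
include its short proof.

\begin{lemma}\label{lem:update}
Suppose that the output law $\pi$ of a channel $K'$ has full support on $T$, and
let $K=\Gibbs(\pi,\theta)$. Then
$\err(K)+J(K)/\theta\le\err(K')+J(K')/\theta$.
\end{lemma}

\begin{proof}
Fix $v$. For a distribution $P$ on $T$, let
\[
  \mathcal F_v(P)=\E_P\,d(v,Y)+\frac1\theta\sum_{j=1}^Lb^{-j}\KL(P^j\|\pi^j).
\]
By the chain rule and the definition of $\lambda_i$,
\[
  \mathcal F_v(P)=\E_P\Bigl[d(v,Y)+\sum_{i=1}^L\frac1{\lambda_i}
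  \ln\frac{P(Y_i\mid Y_{i-1})}{\pi(Y_i\mid Y_{i-1})}\Bigr].
\]
Use \eqref{eq:gibbs} to express $\pi$ in terms of $K_v$. The values $F_v$
telescope, and we get
\[
  \mathcal F_v(P)=F_v(\mathrm{root})+\sum_{i=1}^L\frac1{\lambda_i}\,
  \E_P\KL\bigl(P(\cdot\mid Y_{i-1})\,\big\|\,K_v(\cdot\mid Y_{i-1})\bigr).
\]
Hence $K_v$ minimizes $\mathcal F_v$. By \eqref{eq:info} and its equality case,
\[
  \err(K)+J(K)/\theta\ \le\ \E\,\mathcal F_X(K_X)\ \le\ \E\,\mathcal F_X(K'_X)
  \ =\ \err(K')+J(K')/\theta.\qedhere
\]
\end{proof}

\subsection{Correctness}\label{sec:correct}

The next lemma is the source of the square root.

\begin{lemma}\label{lem:smooth}
Let $K=\Gibbs(\pi,\theta)$. For every edge $uv$,
\[
  \sum_{j=1}^Lb^{-j}\,\|K_u^j-K_v^j\|_1\ \le\ \theta\sqrt L\,\ell_{uv}.
\]
\end{lemma}

\begin{proof}
Let $\xi(y)=d(v,y)-d(u,y)$, so that $|\xi|\le\ell_{uv}$. For $s\in[0,1]$, run the
recursion \eqref{eq:gibbs} with leaf values $d(u,y)+s\xi(y)$. Call the resulting
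values $F_s$ and the resulting distribution $P_s$. Then $P_0=K_u$ and $P_1=K_v$.

Differentiating the recursion in $s$ gives
$\dot F_s(a)=\sum_{a'}P_s(a'\mid a)\dot F_s(a')$, and $\dot F_s=\xi$ on the leaves.
So for $Y\sim P_s$,
\[
  M_i:=\dot F_s(Y_i)=\E[\xi(Y)\mid Y_i]\qquad(0\le i\le L)
\]
is a martingale. The second formula in \eqref{eq:gibbs} gives
\[
  \frac{\dot P_s^j(Y_j)}{P_s^j(Y_j)}=-\sum_{i\le j}\lambda_i(M_i-M_{i-1}),
  \qquad\text{and hence}\qquad
  \|\dot P_s^j\|_1\le\sum_{i\le j}\lambda_i\,\E|M_i-M_{i-1}|.
\]
Multiply by $b^{-j}$ and sum over $j$. Since $\lambda_i\sum_{j\ge i}b^{-j}=\theta$,
\[
  \sum_{j=1}^Lb^{-j}\|\dot P^j_s\|_1
  \le\theta\sum_{i=1}^L\E|M_i-M_{i-1}|
  \le\theta\sqrt L\,\Bigl(\sum_{i=1}^L\E(M_i-M_{i-1})^2\Bigr)^{1/2}
  \le\theta\sqrt L\,\ell_{uv}.
\]
The last step uses the orthogonality of martingale increments. Integrating over
$s$ finishes the proof.
\end{proof}

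The next two lemmas bound the same quantity from above and from below.

\begin{lemma}\label{lem:sweep}
If all tests in Steps 1--3 pass, then $K=K^{(t^*)}$ satisfies
\[
  \err(K)+b^2J(K)\ \le\ \Delta/10+1+13\sqrt{g\ln g}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_t=\err(K^{(t)})+J(K^{(t)})/\theta_t$. We have
$\err(K^{(0)})\le\Delta L/g\le\Delta/10$. By \eqref{eq:nodes},
$J(K^{(0)})\le2g^5L\le b=\theta_0$. So $\Phi_0\le\Delta/10+1$.

Let $K'=K^{(t+1)}$. The tests in Step~3(b) pass, so \eqref{eq:info} and
Lemma~\ref{lem:test} show that, under $K'$,
\[
  I(X;Y_j)\le c\sum_{uv\in E}\|{K'_u}^{j}-{K'_v}^{j}\|_1\qquad(1\le j\le L).
\]
By Lemma~\ref{lem:smooth} and \eqref{eq:spread}, it follows that
$J(K')\le\theta_t\sqrt L$. Since $1/\theta_{t+1}=2/\theta_t$,
Lemma~\ref{lem:update} gives
\[
  \Phi_{t+1}=\Bigl(\err(K')+\frac{J(K')}{\theta_t}\Bigr)+\frac{J(K')}{\theta_t}
  \le\Phi_t+\sqrt L .
\]
Finally, $1/\theta_{t^*}\ge b^2$ and
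$t^*\sqrt L\le27\ln g\cdot\sqrt{g/(5\ln g)}\le13\sqrt{g\ln g}$.
\end{proof}

Let $\bar d=\min_{y\in V}\E\,d(X,y)$.

\begin{lemma}\label{lem:chain}
Every channel $K$ with outputs in $T$ satisfies $\err(K)+b^2J(K)\ge\bar d-1$.
\end{lemma}

\begin{proof}
For $y\in T$ and $1\le j<L$, let $h_j^y$ be the profile of the cell that contains
$y$ in $\textsc{Cover}(b^j)$. Let $h_L^y=d(\cdot,y)$. The function $h_j^y$ depends
only on the node $y_j$, and
\[
  d(X,Y)=h_1^Y(X)+\sum_{j=1}^{L-1}\bigl(h_{j+1}^Y-h_j^Y\bigr)(X).
\]

For an increment, the accuracy guarantee gives
\[
  [h_{j+1}^y-h_j^y]_{b^j/2}
  \le[h_{j+1}^y-d(\cdot,y)]_{b^j}+[d(\cdot,y)-h_j^y]_{b^j}\le6/g.
\]
Condition on $Y_{j+1}$, which determines both functions. Apply
\eqref{eq:variational} with $\pi=\mu$, with $\lambda=b^j/2$, and with $P$ the
conditional law of $X$. Averaging over $Y_{j+1}$ gives
\[
  \E\bigl|(h_{j+1}^Y-h_j^Y)(X)\bigr|\ \le\ \frac6g+\frac2{b^j}\,I(X;Y_{j+1}).
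\]

For the first term, $h_1^y$ takes values in $[0,\Delta]$ and has $\mu$-mean at
least $\bar d-3/g$. Condition on $Y_1$ and apply \eqref{eq:variational} to
$-h_1^Y$ with $\lambda=1/b$. Together with Hoeffding's lemma this gives
\[
  \E\,h_1^Y(X)\ \ge\ \bar d-\frac3g-\frac{\Delta^2}{8b}-b\,I(X;Y_1).
\]

In these bounds the coefficient of each $I(X;Y_j)$ is at most $b^2\cdot b^{-j}$.
The constant terms add up to at most $3/g+\Delta^2/(8b)+6L/g\le1$.
\end{proof}

\begin{proposition}\label{prop:cheap}
Algorithm~\ref{alg:cut} returns a cheap set.
\end{proposition}

\begin{proof}
Suppose that all tests pass. By Lemmas~\ref{lem:sweep} and~\ref{lem:chain},
\[
  \bar d\ \le\ \Delta/10+2+13\sqrt{g\ln g}\ \le\ \Delta/2 .
\]
Let $y$ attain $\bar d$ and put $f=\dist(\cdot,y)$. By Markov's inequality,
$\mu\{f\ge\Delta\}\le1/2$. We finish with the sweep argument of Leighton and Rao
\cite{LR99}. The function $f$ passes in Step~4, so
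$\partial\one_{\{f>t\}}\ge\mu\{f>t\}\ln2$ for all $t\ge\Delta$. Also
$\partial f\le c\sum_e\ell_e\le1$. Hence
\[
  \E f(X)\le\Delta+\int_\Delta^\infty\mu\{f>t\}\,dt
  \le\Delta+\frac{\partial f}{\ln2}\le\Delta+2 .
\]
By the triangle inequality, $\E\dist(X,X')\le2\Delta+4<3\Delta$. This contradicts
\eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Every recursive call splits the vertex set, so there are $O(n)$ calls. The
expansion guarantee follows from Fact~\ref{fact:product}. We show by induction that
$|\mathrm{ED}(G,A)|\le\psi|A|\ln|A|$. This is clear in Steps~1 and~2. In Step~3,
write $\bar S=V\setminus S$. The number of deleted edges is at most
\[
  \psi A(S)\ln\frac{|A|}{A(S)}+\psi A(S)\ln A(S)+\psi A(\bar S)\ln A(\bar S)
  \ \le\ \psi|A|\ln|A| .
\]
Since $\psi=240\,\phi\sqrt{g\ln g}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
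Take $A=\deg_G$. If $\kappa\le1/(2\phi)$, Fact~\ref{fact:product} certifies
expansion. Otherwise Proposition~\ref{prop:cheap} gives a cheap set $S$. If
$A(S)\le|A|/2$, output $S$. If not, then
$|\delta(S)|<\psi A(S)\ln(|A|/A(S))\le\psi A(V\setminus S)$, and we output
$V\setminus S$.
\end{proof}

\section{Constructing the Covers}\label{sec:cover}

To prove Lemma~\ref{lem:cover}, it suffices to find one cell at a time.

\begin{lemma}\label{lem:cell}
Let $g\le p\le e^g$, and let $R\subseteq\supp(A)$ have $\mu(R)\ge1/g$. There is a
polynomial-time procedure that runs some tests and, if they all pass, returns
$B\subseteq R$ and $h:V\to[0,\Delta]$ such that $\mu(B)\ge\exp(-g^5p)$ and
$[\,d(\cdot,y)-h\,]_p\le3/g$ for all $y\in B$.
\end{lemma}

The procedure $\textsc{Cover}(p)$ applies this lemma to the uncovered part of
$\supp(A)$ until that part has measure less than $1/g$. This takes at most
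$\min\{n,\exp(g^5p)\}$ calls and gives Lemma~\ref{lem:cover}.

The idea behind Lemma~\ref{lem:cell} is to keep a distribution on $R$. While the
distance functions of its samples are not concentrated, we make a noisy observation
of a sample and pass to a posterior distribution. The information gained adds up
linearly, but the boundary of the posterior grows only like a square root. So the
process must stop soon, or else a test fails.

\paragraph{The potential.}
Let $\nu=\mu(\cdot\mid R)$. A \emph{weight} is a function $w:V\to\mathbb R_{>0}$
with $\E_\nu w=1$. It defines the distribution $\nu w$ on $R$, and
$\Ent_\nu(w)=\KL(\nu w\|\nu)$. Put
\[
  \cE(w)=c\sum_{uv\in E}\frac{(\sqrt{w(u)}-\sqrt{w(v)})^2}{\ell_{uv}},\qquad
  U(w)=c\sum_{uv\in E}\ell_{uv}\,\frac{w(u)+w(v)}2 .
\]
With $\tau=8g^2p$, define
\[
  Q(w)=\frac{\cE(w)}\tau+\tau g^2U(w),\qquad \Psi(w)=\Ent_\nu(w)-2Q(w).
\]
By \eqref{eq:spread}, the constant weight has $\Psi(1)\ge-2\tau g^2$.

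\paragraph{Algorithm.}
Start with $w\equiv1$ and repeat the following steps.
\begin{enumerate}
\item Test $w$. Let $Y\sim\nu w$ and $h(x)=\E\,d(x,Y)$. For
$\omega=(x,\sigma)\in\supp(A)\times\{-1,1\}$, let
$f_\omega(v)=\sigma\cdot(d(x,v)-h(x))$.
\item Let $\pi_0$ be the product of $\mu$ and a uniform sign, and put
\[
  \chi(v)=\frac1p\ln\E_{\omega\sim\pi_0}e^{pf_\omega(v)}
  =\frac1p\ln\E\cosh\bigl(p(d(X,v)-h(X))\bigr)\ \ge\ 0 .
\]
If $\E\chi(Y)\le1/g$, return $h$ and $B=\{y\in R:\chi(y)\le2/g\}$.
\item Otherwise take the channel $K$ given by Lemma~\ref{lem:informative} below.
For each output $\omega$, let $z_\omega=\E K_Y(\omega)$ and
$w_\omega(v)=w(v)K_v(\omega)/z_\omega$. Replace $w$ by a weight $w_\omega$ with the
largest value of $\Psi$.
\end{enumerate}

\paragraph{Analysis.}
We begin with the bounds that follow from a passed test.

\begin{lemma}\label{lem:invariant}
If $w$ passes and $\Psi(w)\ge\Psi(1)$, then $\Psi(w)\le0$, $U(w)\le2$ and
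$\Ent_\nu(w)\le16g^4p$.
\end{lemma}

\begin{proof}
Factor $w(u)-w(v)$ as a difference of squares. Cauchy--Schwarz then gives
$\partial w\le2\sqrt{\cE(w)U(w)}$. By \eqref{eq:restrict} and
Lemma~\ref{lem:test},
\[
  \Ent_\nu(w)\le g\,\partial w\le2g\sqrt{\cE(w)U(w)}\le Q(w).
\]
Hence $-2\tau g^2\le\Psi(w)\le-Q(w)$, and so $Q(w)\le2\tau g^2=16g^4p$. All three
claims follow.
\end{proof}

\begin{lemma}\label{lem:informative}
If $\E\chi(Y)>1/g$, we can compute $\lambda\in[4/g^3,p]$ and a distribution $\pi$
with full support such that the channel
$K_v(\omega)\propto\pi(\omega)e^{\lambda f_\omega(v)}$ satisfies
$I(Y;\omega)\ge\lambda/(4g^2)$, where $\omega\sim K_Y$.
\end{lemma}

\begin{proof}
In this proof let $\beta_i=p/2^i$, and let $r$ be the least index with
$\beta_r\le4/g^3$. Since $p\le e^g$, we have $r\le2g$. Starting from $\pi_0$, define
the channel $K^{[i]}_v(\omega)\propto\pi_i(\omega)e^{\beta_if_\omega(v)}$, and let
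$\pi_{i+1}$ be its output law on input $Y$. Under this channel, let
$I_i=I(Y;\omega)$ and $e_i=\E f_\omega(Y)$. Put
\[
  \chi_i=\E_Y\Bigl[\frac1{\beta_i}\ln\E_{\omega\sim\pi_i}e^{\beta_if_\omega(Y)}\Bigr].
\]
The channel $K^{[i]}$ attains the maximum in \eqref{eq:variational} for $\chi_i$,
and it is a candidate in the maximum for $\chi_{i+1}$. By \eqref{eq:info},
\[
  \chi_i\le e_i-I_i/\beta_i,\qquad \chi_{i+1}\ge e_i-2I_i/\beta_i .
\]
Thus $\chi_i-\chi_{i+1}\le I_i/\beta_i$.

We have $\chi_0>1/g$ by assumption. For fixed $\omega$, the variable $f_\omega(Y)$
has mean zero and lies in an interval of length $\Delta\le g$. Jensen's inequality
and Hoeffding's lemma therefore give $\chi_r\le\beta_r\Delta^2/8\le1/(2g)$. So some
$i<r$ has $I_i/\beta_i\ge1/(2gr)\ge1/(4g^2)$. Take $\lambda=\beta_i$ and
$\pi=\pi_i$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $U(w)\le2$, then Step~3 increases $\Psi$ by at least $1/(2g^5)$.
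\end{lemma}

\begin{proof}
We average $\Psi(w_\omega)$ with the probabilities $z_\omega$. Directly from the
definitions,
\[
  \sum_\omega z_\omega\Ent_\nu(w_\omega)=\Ent_\nu(w)+I(Y;\omega),\qquad
  \sum_\omega z_\omega U(w_\omega)=U(w).
\]
For an edge $uv$, expanding the squares gives
\[
  \sum_\omega\Bigl(\sqrt{w(u)K_u(\omega)}-\sqrt{w(v)K_v(\omega)}\Bigr)^2
  =\bigl(\sqrt{w(u)}-\sqrt{w(v)}\bigr)^2
  +\sqrt{w(u)w(v)}\,\bigl\|\sqrt{K_u}-\sqrt{K_v}\bigr\|_2^2 .
\]
To bound the last norm, let $\xi(\omega)=f_\omega(v)-f_\omega(u)$ and
$P_s\propto K_ue^{s\lambda\xi}$. Then $P_0=K_u$, $P_1=K_v$, and
\[
  \Bigl\|\frac d{ds}\sqrt{P_s}\Bigr\|_2^2=\frac{\lambda^2}4\operatorname{Var}_{P_s}(\xi)
  \le\frac{\lambda^2\ell_{uv}^2}4 .
\]
So $\|\sqrt{K_u}-\sqrt{K_v}\|_2^2\le\lambda^2\ell_{uv}^2/4$. Summing over the edges,
\[
  \sum_\omega z_\omega\cE(w_\omega)\le\cE(w)+\frac{\lambda^2}4U(w)
  \le\cE(w)+\frac{\lambda^2}2 .
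\]
Since $\lambda\le p$ and $\tau=8g^2p$, we conclude that
\[
  \sum_\omega z_\omega\Psi(w_\omega)-\Psi(w)\ \ge\ I(Y;\omega)-\frac{\lambda^2}\tau
  \ \ge\ \frac\lambda{8g^2}\ \ge\ \frac1{2g^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
Suppose that the tests pass. By induction, Lemmas~\ref{lem:invariant}
and~\ref{lem:progress} apply in every round. The potential stays in
$[-16g^4p,0]$, so there are $O(g^9p)$ rounds. This is polynomial in $\log|A|$ for
the input weighting.

When the algorithm returns, Markov's inequality gives $\Pr[Y\in B]\ge1/2$. By data
processing,
\[
  16g^4p\ \ge\ \KL(\nu w\|\nu)\ \ge\ \frac12\ln\frac1{\nu(B)}-\ln2 .
\]
Hence $\mu(B)\ge\exp(-32g^4p)/(4g)\ge\exp(-g^5p)$. Finally, $e^{|t|}\le2\cosh t$, so
every $y\in B$ has $[\,d(\cdot,y)-h\,]_p\le\chi(y)+(\ln2)/p\le3/g$.
\end{proof}

\section{Lower Bound on the Gap}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The graph is built on a product of $q$
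subdivided expanders of very different sizes. Most of its capacity that matters
lies on edges that move all $q$ coordinates at once. These edges can carry flow for
any single coordinate at full rate, which gives the isoperimetric inequality.
However, they come in only $O(q)$ directions. A path that serves all coordinates
must change direction at $q$ different time scales, and this forces it to be long.

\paragraph{Construction.}
There is a constant $d_0\ge3$ such that for every large $k$ there is a simple
$d_0$-regular bipartite graph with $2^k$ vertices on each side, in which every set
$W$ of at most half the vertices has $|\delta(W)|=\Omega(|W|)$; see \cite{HLW06}.

Let $q$ be a large power of two, and let $H$ be a $q\times q$ Hadamard matrix. Its
entries are $\pm1$, its rows $H_1,\dots,H_q$ are orthogonal, and so are its columns.
For $0\le j\le q$ put
\[
  k_j=q^{j+2},\qquad \Lambda=q^{q+4},\qquad \Lambda_j=\Lambda/k_j\ \ge\ q^2 .
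\]
For $1\le j\le q$, take a bipartite expander as above with $k=k_j$. Replace each of
its edges by a path of $\Lambda_j$ edges, called a \emph{strand}, and call the
result $P_j$. The original vertices are \emph{junctions}. Each vertex of $P_j$ has a
\emph{height}, which increases along every strand from $0$ on one side of the
bipartition to $\Lambda_j$ on the other. We have $|P_j|=\Theta(2^{k_j}\Lambda_j)$,
and so $\ln|P_j|\le k_j$.

The graph $G$ has vertex set $V=P_1\times\dots\times P_q$ and two kinds of edges.
\begin{itemize}
\item An \emph{axis edge} joins $x$ and $y$ if they are adjacent in one coordinate
and equal in all others.
\item A \emph{diagonal edge} joins $x$ and $y$ if they are adjacent in every
coordinate, the vector of height differences is $\pm H_r$ for some $r$, and there
is at most one $j$ for which $x_j$ or $y_j$ is a junction.
\end{itemize}
The graph is simple and connected, and all degrees lie between $2q$ and $3d_0q$.
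Also $\ln n=\Theta(q^{q+2})$, so
\begin{equation}\label{eq:size}
  \sqrt{q/\log q}=\Theta\bigl(\sqrt{\log\log n}\,/\log\log\log n\bigr).
\end{equation}

\paragraph{Isoperimetry.}
In this section $X$ is uniform on $V$, and $X^{(j)}$ is obtained from $X$ by
resampling coordinate $j$.

\begin{lemma}\label{lem:resample}
For every $S\subseteq V$ and every $j$, the function $f=\one_S$ satisfies
\[
  \E|f(X)-f(X^{(j)})|\ \le\ O\Bigl(\frac{\Lambda_j}q\Bigr)\frac{|\delta(S)|}n .
\]
\end{lemma}

\begin{proof}
Call a vertex of $P_i$ \emph{deep} if its height lies in $[q,\Lambda_i-q]$. All but
an $O(1/q)$ fraction of the vertices are deep. Divide each strand of $P_j$ into
\emph{segments} of $q$ edges. We move $X$ and $X^{(j)}$ in three stages.

First we treat the coordinates $i\ne j$ one at a time, making the same moves for
both points. If $X_i$ is not deep, choose a random strand that contains it and walk
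to a uniformly random deep vertex of that strand. The coordinates other than $j$
then form a uniformly random tuple $Z$ of deep vertices. Second, we lower
coordinate $j$ of each point until its height is a multiple of $q$. Throughout
these two stages, the coordinates that are not moving are independent, each with
density $1+O(1/q)$ or less. An edge of the moving coordinate $i$ is crossed with
probability $O(q)/|P_i|$. So each axis edge is crossed with probability $O(q)/n$.

Third, we lower coordinate $j$ segment by segment until it is at a junction. Each
segment is crossed with probability $O(2^{-k_j})$, and each junction is reached
with probability $O(2^{-k_j})$. The two junctions $a,a'$ that the two points reach
are independent of each other and of $Z$. By expansion, the expectation of
$|f(a,Z)-f(a',Z)|$ given $Z$ is at most $O(2^{-k_j})$ times the number of strands
on whose ends $f(\cdot,Z)$ differs. Each such strand contains a segment on whose
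ends it differs. Altogether,
\begin{equation}\label{eq:segments}
  \E|f(X)-f(X^{(j)})|\le O(q)\frac{|\delta(S)|}n
  +O(2^{-k_j})\sum_{\text{segments }aa'}\E|f(a,Z)-f(a',Z)| .
\end{equation}

Fix a segment with lower end $a$ and upper end $a'$, a deep tuple $z$, and a cyclic
shift of the rows of $H$. Starting from $(a,z)$, take one diagonal step for each
row $H_r$ in this order, with height change $H_{rj}H_r$. Coordinate $j$ rises at
every step, and we keep it on the segment. The columns of $H$ are orthogonal, so
every other coordinate returns to its starting height. It never moves more than
$q/2$ away, so it stays inside its strand. We thus obtain a path of diagonal edges
from $(a,z)$ to $(a',z)$.

A diagonal edge lies on at most one of these paths. Indeed, its $j$-th coordinate
determines the segment and the position in the path. Its direction then determines
the shift, and these determine $z$. There are $q$ shifts, and
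$\Pr[Z=z]=O(|P_j|/n)$. Hence the sum in \eqref{eq:segments} is
$O(|P_j|/q)\cdot|\delta(S)|/n$. The lemma follows from
$|P_j|=O(2^{k_j}\Lambda_j)$ and $q\le\Lambda_j/q$.
\end{proof}

\begin{lemma}\label{lem:iso}
If $0<\vol(S)\le\vol(V)/2$, then
$|\delta(S)|=\Omega(1/\Lambda)\cdot\vol(S)\log(\vol(V)/\vol(S))$.
\end{lemma}

\begin{proof}
Let $k=\ln(n/|S|)$. All degrees are $\Theta(q)$, so $k=\Omega(1)$ and
$\log(\vol(V)/\vol(S))=O(k)$. Let $i\ge0$ be the largest index with
$k_1+\dots+k_i\le k/2$. Since $k\le\ln n\le k_1+\dots+k_q$, we have $i<q$.
By maximality, $k_{i+1}\ge k/4$.

Given any values of the first $i$ coordinates, the probability of $S$ is at most
$e^{-k}|P_1|\cdots|P_i|\le e^{-k/2}$. Let $X'$ be $X$ with all later coordinates
resampled. Then
\[
  \Pr[X\in S,\ X'\notin S]\ge(1-e^{-k/2})\,|S|/n=\Omega(|S|/n).
\]
If we resample those coordinates one at a time, Lemma~\ref{lem:resample} bounds the
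same probability by
\[
  \sum_{j>i}O\Bigl(\frac\Lambda{qk_j}\Bigr)\frac{|\delta(S)|}n
  =O\Bigl(\frac\Lambda{qk}\Bigr)\frac{|\delta(S)|}n .
\]
So $|\delta(S)|=\Omega(q|S|k/\Lambda)$, as required.
\end{proof}

\paragraph{Distances.}
Here distances in $G$ are measured by the number of edges.

\begin{lemma}\label{lem:far}
All but an $o(1)$ fraction of the pairs $x,y\in V$ are at distance
$\Omega(\Lambda\sqrt{q/\log q})$.
\end{lemma}

\begin{proof}
Let $c_0=1/(2\log d_0)$. A walk in $P_j$ that traverses fewer than $c_0k_j$ strands
from end to end can reach only an $O(d_0^{\,c_0k_j}2^{-k_j})=O(2^{-k_j/2})$ fraction
of $P_j$ from a given start. So all but an $o(1)$ fraction of the pairs $x,y$ have
the following property: every path from $x$ to $y$ makes at least $c_0k_j$ such
traversals in coordinate $j$, for every $j$.

Take a path between such a pair. Append fewer than $\Lambda$ idle steps so that it
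has $s\Lambda$ steps, with $s$ an integer. It suffices to prove
$s=\Omega(\sqrt{q/\log q})$, so we may assume that $s\le\sqrt q$.

Choose a step uniformly at random, and let $W\in\{-1,0,1\}^q$ be its vector of
height changes. It takes at most $4q+1$ values. For $0\le j\le q$, divide time into
blocks of $\Lambda_j/4$ steps, and let $N_j$ be the block that contains the chosen
step. These partitions are nested, so $N_j$ determines $N_{j-1}$.

Fix $j\ge1$. Heights in $P_j$ lie in $[0,\Lambda_j]$, so
\[
  \bigl|\E[W_j\mid N_{j-1}]\bigr|\le\frac{\Lambda_j}{\Lambda_{j-1}/4}=\frac4q .
\]
On the other hand, a traversal changes the height by $\Lambda_j$. At most
$\Lambda_j/2$ of this change occurs in the two partial level-$j$ blocks at its
ends, and the rest occurs in blocks contained in the traversal. Distinct traversals
occupy disjoint sets of steps. Therefore
\[
  \E\bigl|\E[W_j\mid N_j]\bigr|\ \ge\ \frac{c_0k_j\cdot\Lambda_j/2}{s\Lambda}
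  =\frac{c_0}{2s}.
\]
For large $q$ it follows that
$\E\bigl|\E[W_j\mid N_j]-\E[W_j\mid N_{j-1}]\bigr|\ge c_0/(4s)$. By Pinsker's and
Jensen's inequalities, $I(W;N_j\mid N_{j-1})\ge c_0^2/(32s^2)$. The chain rule now
gives
\[
  \frac{c_0^2\,q}{32s^2}\ \le\ \sum_{j=1}^qI(W;N_j\mid N_{j-1})
  =I(W;N_q\mid N_0)\ \le\ \ln(4q+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A=\deg_G$. All degrees are within a constant factor of each other. So by
Lemma~\ref{lem:far}, two independent samples from $A/|A|$ have expected distance
$\Omega(\Lambda\sqrt{q/\log q})$. Any routing of $D_A$ places a total load of at
least $|A|/2=m$ times this expectation on the $m$ edges. Hence $G$ is not a
$\phi$-flow-expander for some $\phi=\Theta(\Lambda^{-1}\sqrt{\log q/q})$.
Lemma~\ref{lem:iso} and \eqref{eq:size} complete the proof.
\end{proof}

\section{Open Questions}

\paragraph{Optimal overhead.}
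The main question is still whether the factor beyond $\log n$ is needed at all.

\begin{conjecture}
For every $\phi>0$, every $n$-vertex graph has a $\phi$-flow-expander
decomposition with overhead $O(\log n)$.
\end{conjecture}

By Theorem~\ref{thm:lower}, a proof cannot charge each cut separately to the
decrease that it causes in the potential $\sum_UA(U)\log A(U)$. It would have to
show that the expensive situation of Section~\ref{sec:lower} cannot recur too often
during the recursion, or avoid the recursion altogether.

\paragraph{The exact gap.}
Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor of
$(\log\log\log n)^{3/2}$. In the upper bound, the factor $\sqrt{\log\log\log n}$
comes from the $\mathrm{poly}(g)$ slack in Lemma~\ref{lem:cover}. Is the
fine-grained flow--cut gap $\Theta(\sqrt{\log\log n})$?

\appendix

\section{Numerical Precision}\label{app:precision}

The algorithm evaluates exponentials, logarithms and square roots, and we described
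it in exact arithmetic. Let $N$ be the input length. Since $e^g=O(N)$, every inverse
temperature is at most $\mathrm{poly}(N)$. Only distances truncated at $\Delta$
appear in exponents. The priors, Gibbs channels and weights are produced by
polynomially many averaging steps and multiplications by factors
$\exp(\pm\mathrm{poly}(N))$. So their entries have logarithms bounded by
$\mathrm{poly}(N)$, and they can be computed in polynomial time to any polynomial
number of bits.

Testing a rounded function gives the conclusion of Lemma~\ref{lem:test} for the
exact function up to an additive error $2^{-\mathrm{poly}(N)}$, where we may choose
the polynomial. The comparisons in Section~\ref{sec:cover} incur errors of the same
order. These errors are absorbed by the slack in the constants of
Lemma~\ref{lem:cell} and Proposition~\ref{prop:cheap}. Deciding cheapness to this
precision changes $\psi$ by at most a constant factor.

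\end{document}
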